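\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introinner}{Theorem}
\newenvironment{introtheorem}[1]{\renewcommand\theintroinner{#1}\introinner}{\endintroinner}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\height}{ht}

\title{Maximal Ideal Spaces of Countable Excellent Domains and of Noetherian Rings}
\author{Claude}
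\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a second countable space is the maximal ideal space of a Noetherian ring exactly when it is Noetherian and $T_1$ and each of its points has finite height. The ring can then be taken to be a countable excellent regular unique factorization domain. The same conditions characterize the maximal ideal spaces of dimension at most two, in every cardinality. They do not suffice in general: we construct a countable Noetherian $T_1$ space of dimension three that is not the maximal ideal space of any Noetherian ring.
\end{abstract}

\maketitle

\section{Introduction}

Hochster \cite{Hoc69} determined which topological spaces are prime spectra of commutative rings, and he showed that the maximal ideal spaces are the quasi-compact $T_1$ spaces. Much less is known when the ring must be Noetherian. For prime spectra this is Kaplansky's problem, which is open even in dimension two, although every finite poset is known to occur inside a Noetherian spectrum (see \cite{Hei77} and the survey \cite{WW10}). The problem for maximal ideal spaces was taken up by R.~and S.~Wiegand \cite{WW76}. The maximal ideal space of a Noetherian ring is $T_1$ and Noetherian, and the chains of irreducible closed sets through any one point have bounded length. The Wiegands proved that these evident conditions are sufficient for two-dimensional spaces with countably many closed sets. As far as we know, their sufficiency has remained open both in higher dimension and without the countability assumption. In this paper we decide both questions. In Section~\ref{sec:countable}, we remove the restriction on the dimension.

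\begin{introtheorem}{\ref{thm:countable}}
Let $X$ be a second countable space. Then $X$ is homeomorphic to the maximal ideal space of a Noetherian ring if and only if the following conditions hold:
\begin{enumerate}
\item $X$ is $T_1$,
\item $X$ is Noetherian, and
\item every point of $X$ has finite height.
\end{enumerate}
When they hold, the ring can be chosen to be a countable excellent regular unique factorization domain.
\end{introtheorem}

In Section~\ref{sec:uncountable}, we allow arbitrarily many points and curves.

\begin{introtheorem}{\ref{thm:uncountable}}
Let $X$ be a space with only countably many irreducible closed subsets of dimension at least two. Then $X$ is homeomorphic to the maximal ideal space of a Noetherian ring if and only if it satisfies conditions (1), (2), and (3). When it does, the ring can be chosen to be a regular domain.
\end{introtheorem}

In particular, every Noetherian $T_1$ space of dimension at most two is the maximal ideal space of a Noetherian ring. In Section~\ref{sec:obstruction}, we show that two is the best possible bound.

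\begin{introtheorem}{\ref{thm:obstruction}}
There is a countable irreducible Noetherian $T_1$ space of dimension three that is not homeomorphic to the maximal ideal space of any Noetherian ring.
\end{introtheorem}

We do not characterize the maximal ideal spaces that have uncountably many irreducible closed subsets of dimension at least two. Theorem~\ref{thm:obstruction} shows that conditions of a different kind are needed for them.

Our construction resembles the method by which Loepp and Yu \cite{LY} build countable excellent domains with a given completion. They run through a countable list of prime ideals and adjoin a generating set for each. The generators are chosen to be transcendental in a suitable sense, so that the contractions arranged earlier are not disturbed. In our setting there is no ambient complete ring. The list consists of the irreducible closed subsets of $X$, and each prime is created at the moment that its generators are adjoined. We also use two older devices. Localizing a polynomial ring in infinitely many variables to obtain a Noetherian ring goes back to Nagata \cite[Appendix, Example 1]{Nag} and is used in \cite{Hei77,Hoc73a}. Linear combinations with indeterminate coefficients are studied in \cite{Hoc73b}.

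Section~\ref{sec:background} collects the facts about spaces and rings that we need. Section~\ref{sec:countable} treats second countable spaces, Section~\ref{sec:uncountable} extends the construction, and Section~\ref{sec:obstruction} contains the counterexample.

\section{Background}\label{sec:background}

Rings are commutative with identity, and $\Max R$ denotes the set of maximal ideals of $R$ with the Zariski topology. We write $k(\p)$ for the residue field at a prime $\p$, and UFD for unique factorization domain. Spaces are nonempty, and finite sets count as countable.

The \emph{dimension} of a space is the supremum of the lengths of its chains of irreducible closed subsets. The \emph{height} of a point is the supremum of the lengths of those chains whose members all contain the point. In a Noetherian space, every open set is quasi-compact and every closed set is a finite union of irreducible closed sets. Hence a Noetherian space is second countable exactly when it has countably many irreducible closed subsets.

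\begin{definition}
A space is \emph{admissible} if it is $T_1$ and Noetherian and each of its points has finite height.
\end{definition}

For a closed subset $Y$ of $\Max R$, let $I(Y)$ be the intersection of the maximal ideals in $Y$. Then $I(Y)\subseteq I(Y')$ if and only if $Y'\subseteq Y$, and $I(Y)$ is prime when $Y$ is irreducible. Since primes of a Noetherian ring have finite height, we obtain the necessity of our conditions.

\begin{proposition}\label{prop:necessary}
If $R$ is a nonzero Noetherian ring, then $\Max R$ is admissible.
\end{proposition}

The condition on heights is not redundant. Give $\N\times\N$ the topology whose proper closed sets are the finite unions of points and of sets $\{0,\dots,n\}\times\N$. This space is Noetherian and $T_1$, and all of its points have infinite height.

The next lemma is our tool for recognizing a maximal ideal space.

\begin{lemma}\label{lem:max}
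Let $X$ be a Noetherian $T_1$ space and let $(\m_x)_{x\in X}$ be prime ideals of a ring $A$. For $f\in A$, put $z(f)=\{x\mid f\in\m_x\}$. Suppose that
\begin{itemize}
\item[(a)] $z(f)$ is closed for every $f\in A$, and
\item[(b)] for every irreducible closed set $Z$ and every $y\notin Z$, there is $f\in A$ with $Z\subseteq z(f)$ and $y\notin z(f)$.
\end{itemize}
Let $T$ be an indeterminate, let $S$ be the complement of $\bigcup_x\m_x[T]$ in $A[T]$, and let $R=S^{-1}A[T]$. Then $x\mapsto\m_xR$ is a homeomorphism from $X$ onto $\Max R$.
\end{lemma}

\begin{proof}
For $F\in A[T]$, the set $z(F)=\{x\mid F\in\m_x[T]\}$ is the intersection of the zero sets of the coefficients of $F$, so it is closed. Let $J$ be an ideal of $A[T]$ contained in no $\m_x[T]$. As $X$ is Noetherian, there are $F_1,\dots,F_r\in J$ with $\bigcap z(F_i)=\emptyset$. If $N$ exceeds their degrees, then $\sum F_iT^{iN}\in J\cap S$. So every proper ideal of $R$ lies in some $\m_xR$. By (b), applied to points, the primes $\m_xR$ are pairwise incomparable. They are therefore exactly the maximal ideals of $R$.

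The closed subsets of $\Max R$ correspond to the intersections of sets $z(F)$, and these are closed in $X$. Conversely, (b) shows that each irreducible closed subset of $X$ is closed in $\Max R$. Hence so is every closed subset of $X$.
\end{proof}

We will work with polynomial rings $k[Y]$ over a field in a possibly infinite set $Y$ of indeterminates.

\begin{lemma}\label{lem:poly}
\leavevmode
\begin{itemize}
\item[(a)] Let $\p$ be a prime of $k[Y_0]$, where $Y_0\subseteq Y$ is finite. The localization of $k[Y]$ at $\p k[Y]$ is a regular local ring of dimension $\height\p$, essentially of finite type over a field.
\item[(b)] Every prime of $k[Y]$ of finite height has the form $\p k[Y]$ with $\p$ as in (a).
\item[(c)] A localization $R$ of $k[Y]$ whose maximal ideals all have finite height is an excellent regular UFD.
\end{itemize}
\end{lemma}

\begin{proof}
The ring in (a) is the localization of $k(Y\setminus Y_0)[Y_0]$ at the extension of $\p$. For (b), a prime $Q$ is the directed union of the primes $(Q\cap k[Y_0])k[Y]$ with $Y_0$ finite. If $Q$ has finite height, this family has a largest member.

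In (c), every prime of $R$ is finitely generated by (b), so $R$ is Noetherian by Cohen's theorem. It is a UFD because $k[Y]$ is. By (a), its local rings are regular and excellent, so it remains to see that a finitely generated $R$-algebra $R'$ has open regular locus. Being finitely presented, $R'$ is a localization of a polynomial ring over a finitely generated $k$-algebra $R_0$. The map $R_0\to R'$ is flat. The local rings of its fibers are Noetherian localizations of polynomial rings over fields, so they are regular by (a) and (b). By \cite[Theorem 23.7]{Mat}, the regular locus of $R'$ is the preimage of that of $R_0$, which is open.
\end{proof}

Finally, we record two standard theorems.

\begin{theorem}[\cite{Mat}, Theorem 23.2]\label{thm:ass}
If $A\to A'$ is a flat map of Noetherian rings and $J$ is an ideal of $A$, then $\Ass_{A'}(A'/JA')$ is the union of the sets $\Ass_{A'}(A'/\q A')$ for $\q\in\Ass_A(A/J)$.
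\end{theorem}

\begin{theorem}[Chevalley, \cite{Che}]\label{thm:chevalley}
Let $(D,M)$ be a complete Noetherian local ring, and let $J_1\supseteq J_2\supseteq\cdots$ be ideals with intersection $J$. For every $N$, we have $J_i\subseteq J+M^N$ for all large $i$.
\end{theorem}

\section{Maximal Ideal Spaces of Countable Excellent Domains}\label{sec:countable}

In this section we realize every second countable admissible space. We fix a field $k$ and an admissible space $X$, not yet assumed to be second countable. Let $\cS$ consist of the irreducible closed subsets of $X$, together with $X$ itself.

The plan is as follows. Lemma~\ref{lem:order} puts a countable list of members of $\cS$ in a convenient order. We then go through the list and attach a prime ideal to each member, using Lemma~\ref{lem:generic} to adjoin its generators. The new prime is made as generic as its position allows, so no element of an earlier ring acquires unexpected zeros. This is the content of Proposition~\ref{prop:primes}. Localizing the union of the resulting chain of rings gives the ring we want.

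\begin{definition}
A subset $V$ of $\cS$ is \emph{stable} if $X\in V$ and, for any two members of $V$ other than $X$, all irreducible components of their intersection belong to $V$.
\end{definition}

If $V$ is stable and $Z\in\cS$, then $V$ has a smallest member containing $Z$, which we call $Z^V$. Indeed, every member containing $Z$ contains a minimal such member, because $X$ is Noetherian. If there were two minimal ones, then $Z$ would lie in a component of their intersection, contradicting minimality. If $V\subseteq W$ are both stable, then $(Z^W)^V=Z^V$.

\begin{lemma}\label{lem:order}
Every countable subset of $\cS$ is contained in the union of a chain $\{X\}=V_0\subseteq V_1\subseteq\cdots$ of finite stable sets with $|V_{n+1}\setminus V_n|\le1$ for all $n$.
\end{lemma}

\begin{proof}
We first show that a finite set $U_0\subseteq\cS$ containing $X$ lies in a finite stable set. Form $U_{i+1}$ from $U_i$ by adding the components of all intersections of two members other than $X$. Each $U_i$ is finite, and every member of $U_{i+2}\setminus U_{i+1}$ is a proper subset of a member of $U_{i+1}\setminus U_i$. If the $U_i$ grew forever, K\"onig's lemma would give an infinite strictly descending chain of closed sets. So some $U_i$ is stable.

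Now let $V\subsetneq V'$ be finite stable sets, and let $Z$ be minimal under inclusion in $V'\setminus V$. Every member of $V'$ properly contained in $Z$ lies in $V$, so $V\cup\{Z\}$ is stable. Thus we can pass from $V$ to $V'$ one member at a time. The lemma follows by treating the members of the countable set in turn.
\end{proof}

The following lemma raises the height of a prime by one while keeping it inside finitely many given primes.

\begin{lemma}\label{lem:generic}
Let $B$ be a polynomial ring in finitely many variables over $k$. Let $\p$ be a prime of $B$, and let $\q_1,\dots,\q_r$ be primes containing $\p$ with $\height\q_i\ge\height\p+2$. Let $f_1,\dots,f_m$ generate $I=\q_1\cap\dots\cap\q_r$, where $I=B$ if $r=0$. Put $B'=B[T_1,\dots,T_m]$ and $g=\sum f_jT_j$, and let $P$ be the kernel of
\[
B'\longrightarrow k(\p)[T_1,\dots,T_m]/(g).
\]
Then $P$ is a prime of height $\height\p+1$ containing $g$. Moreover $P\cap B=\p$, and $P\subseteq\q_iB'$ for every $i$.
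\end{lemma}

\begin{proof}
Since $I\not\subseteq\p$, the image of $g$ is a nonzero linear form over $k(\p)$. This gives every assertion but the last, and it shows that $P$ is minimal over $\p B'+gB'$.

The prime $\q_iB'$ contains $\p B'+gB'$, so it contains a minimal prime $P'$ of that ideal. As $B'$ is a catenary domain, the principal ideal theorem gives $\height P'\le\height\p+1$. Hence $P'$ contains none of $\q_1,\dots,\q_r$, and so $f_j\notin P'$ for some $j$. Then $f_j\notin\p$, and therefore $f_j\notin P$. After inverting $f_j$ we can solve $g=0$ for $T_j$, so $\p B'+gB'$ becomes prime. It follows that $P=P'$.
\end{proof}

Call $h\colon\cS\to\N$ a \emph{height function} if $h(X)=0$ and $h(Z)>h(Z')$ whenever $Z\subsetneq Z'$. One exists because the points of $X$ have finite height: let $h(Z)$ be the greatest length of a chain in $\cS$ with smallest member $Z$. We can now construct our primes.

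\begin{proposition}\label{prop:primes}
Let $(V_n)$ be a chain as in Lemma~\ref{lem:order} with union $W$, let $h$ be a height function, and let $B_0$ be a polynomial ring in finitely many variables over $k$. There are rings $B_0\subseteq B_1\subseteq\cdots$, each obtained from the previous one by adjoining finitely many indeterminates, and primes $\p_Z$ of $B=\bigcup B_n$ for $Z\in W$, such that
\begin{itemize}
\item[(a)] if $Z\in V_n$, then $\p_Z$ is extended from a prime of $B_n$ of height $h(Z)$,
\item[(b)] $\p_Z\subseteq\p_{Z'}$ if and only if $Z'\subseteq Z$, and
\item[(c)] $\p_Z\cap B_n=\p_{Z^{V_n}}\cap B_n$ for all $Z\in W$ and all $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Adjoining indeterminates preserves primes, their heights and inclusions, and finite intersections of ideals. We therefore use the same symbol for an ideal and its extensions. Put $\p_X=(0)$. Suppose that $B_n$ and the primes indexed by $V_n$ have been constructed and satisfy (a) and (b). If $V_{n+1}=V_n$, put $B_{n+1}=B_n$.

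Otherwise let $Z$ be the new member, let $Y=Z^{V_n}$, and let $Z_1,\dots,Z_r$ be the members of $V_n$ contained in $Z$. Then $\p_Y\subseteq\p_{Z_i}$ and $h(Y)<h(Z)<h(Z_i)$ for all $i$. Starting from $\p_Y$, apply Lemma~\ref{lem:generic} exactly $h(Z)-h(Y)$ times, always with $\q_i=\p_{Z_i}$. Each application is legitimate, since the current prime lies in every $\p_{Z_i}$ and has height at most $h(Z)-1$. We obtain $B_{n+1}$ and a prime $\p_Z$ of height $h(Z)$ with
\begin{equation}\label{eq:contract}
\p_Z\cap B_n=\p_Y,\qquad \p_Z\subseteq\p_{Z_i}\quad(1\le i\le r).
\end{equation}

We check (b). Let $Z'\in V_n$. By \eqref{eq:contract}, we have $\p_{Z'}\subseteq\p_Z$ if and only if $Y\subseteq Z'$, that is, if and only if $Z\subseteq Z'$. If $Z'\subseteq Z$, then $\p_Z\subseteq\p_{Z'}$, again by \eqref{eq:contract}. If $Z'\not\subseteq Z$, then $\p_{Z'}$ contains no $\p_{Z_i}$, so it does not contain their intersection $I$. The element $g$ from the first application of Lemma~\ref{lem:generic} then lies in $\p_Z$ but not in $\p_{Z'}$.

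Statement (c) is trivial when $Z\in V_n$. When $Z\in V_{l+1}\setminus V_l$ with $l\ge n$, it follows by induction on $l$ from \eqref{eq:contract} and the equality $(Z^{V_l})^{V_n}=Z^{V_n}$.
\end{proof}

This is all we need for the first theorem.

\begin{theorem}\label{thm:countable}
Let $X$ be a second countable space. Then $X$ is homeomorphic to the maximal ideal space of a Noetherian ring if and only if the following conditions hold:
\begin{enumerate}
\item $X$ is $T_1$,
\item $X$ is Noetherian, and
\item every point of $X$ has finite height.
\end{enumerate}
When they hold, the ring can be chosen to be a countable excellent regular UFD.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:necessary}. Suppose that they hold. Then $\cS$ is countable, so we can apply Proposition~\ref{prop:primes} with $W=\cS$ and with $k$ countable. Put $\m_x=\p_{\{x\}}$.

Let $f\in B_n$. By Proposition~\ref{prop:primes}(c), we have $x\in z(f)$ exactly when $f\in\p_Y$ for $Y=\{x\}^{V_n}$. Together with part (b) of that proposition, this gives
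\[
z(f)=\bigcup\{Y\in V_n\mid f\in\p_Y\},
\]
which is closed. If $Z$ is irreducible and closed and $y\notin Z$, then any $f\in\p_Z\setminus\p_{\{y\}}$ has $Z\subseteq z(f)$ and $y\notin z(f)$. Lemma~\ref{lem:max} now provides a localization $R$ of $B[T]$ with $\Max R\cong X$. This ring is countable, and its maximal ideal at $x$ has height $h(\{x\})$ by Lemma~\ref{lem:poly}(a). By Lemma~\ref{lem:poly}(c), it is an excellent regular UFD.
\end{proof}

When $X$ is irreducible and finite-dimensional, the ring can be taken essentially of finite type over a field and of the least possible dimension.

\begin{corollary}\label{cor:finitetype}
Let $X$ be a second countable irreducible Noetherian $T_1$ space of dimension $d<\infty$. Then $X\cong\Max R$ for a localization $R$ of $K[x_1,\dots,x_d]$, where $K$ is a countable field.
\end{corollary}

\begin{proof}
Repeat the construction with $B_0=k[x_1,\dots,x_d]$ and $h(Z)=d-\dim Z$. In each use of Lemma~\ref{lem:generic}, choose the generators of $I$ so that $f_1\notin\p$ and so that $x_1f_1,\dots,x_df_1$ are among them. Write the current ring as $\Lambda[x_1,\dots,x_d]$, where $\Lambda$ is generated over $k$ by the indeterminates adjoined so far. We show by induction that every prime constructed meets $\Lambda$ in $(0)$.

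Suppose that $\p\cap\Lambda=(0)$, and let $E$ be the algebraic closure in $k(\p)$ of the fraction field of $\Lambda$. Since $\height\p<d$, the image of some $x_i$ in $k(\p)$ is not in $E$. We have $k(P)=k(\p)(T_2,\dots,T_m)$, and in this field
\[
T_1=-\sum_{j\ge2}(f_j/f_1)T_j .
\]
One of these coefficients is $x_i$, so $T_1$ is not in $E(T_2,\dots,T_m)$. That subfield is algebraically closed in $k(P)$. Hence $P\cap\Lambda[T_1,\dots,T_m]=(0)$, completing the induction.

It follows that every nonzero polynomial in $T$ and the adjoined indeterminates is a unit of $R$. Take $K$ to be the field that they generate over $k$.
\end{proof}

\begin{example}
The space $\mathbb{P}^d(\overline{\mathbb{Q}})$ with its Zariski topology is the maximal ideal space of a localization of a polynomial ring in $d$ variables. So is the same set with the coarser topology in which the closed sets are the finite unions of linear subspaces.
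\end{example}

\section{Maximal Ideal Spaces with Uncountably Many Points and Curves}\label{sec:uncountable}

In this section, $X$ is an admissible space with only countably many irreducible closed subsets of dimension at least two. An irreducible closed subset of dimension one is called a \emph{curve}. The points and curves may be too numerous to list, so we adjoin generators for all of them at once.

Apply Lemma~\ref{lem:order} and Proposition~\ref{prop:primes} so that $W$ contains every irreducible closed set of dimension at least two. For arbitrary $Z\in\cS$ put $\p_Z=\p_{Z^W}$, and write $\p_x$ for $\p_{\{x\}}$. Proposition~\ref{prop:primes}(c) then holds for all $Z\in\cS$, and $\p_Z\subseteq\p_x$ whenever $x\in Z$.

Take an indeterminate $t_C$ for each curve $C$, and indeterminates $u_x,v_x$ for each point $x$. For $x\in C$, put $a_{C,x}=(t_C-v_x)/u_x$. Define
\[
A=B[t_C,u_x,v_x,a_{C,x}]\ \subseteq\ L=B[t_C,u_x^{\pm1},v_x],
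\]
where the indices take all possible values. For $x\in X$, let $A_x=A[u_y^{-1}\mid y\ne x]$. Since $t_C=v_x+a_{C,x}u_x$ for $C\ni x$, we have
\begin{equation}\label{eq:chart}
A_x=B\bigl[\,u_x,\ v_x,\ a_{C,x}\ (C\ni x),\ t_C\ (C\not\ni x),\ u_y^{\pm1},v_y\ (y\ne x)\,\bigr].
\end{equation}
Here the listed variables are algebraically independent over $B$, because replacing $t_C$ by $a_{C,x}$ is an invertible change of variables in $L$. Define the primes
\[
\n_x=\p_xA_x+(u_x,v_x)A_x,\qquad \m_x=\n_x\cap A .
\]
The localization $A_{\m_x}=(A_x)_{\n_x}$ is a regular local ring by Lemma~\ref{lem:poly}(a). For an irreducible closed set $Z$ of positive dimension, define a prime of $L$ by
\[
\n_Z=\begin{cases}\p_ZL+t_ZL&\text{if $Z$ is a curve,}\\ \p_ZL&\text{otherwise.}\end{cases}
\]

The next two lemmas say that $\n_Z$ behaves as the generic point of $Z$.

\begin{lemma}\label{lem:specialize}
If $x\in Z$, then $\n_Z\cap A_x\subseteq\n_x$. Consequently $L_{\n_Z}$ is a localization of $A_{\m_x}$.
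\end{lemma}

\begin{proof}
Let $Q$ be the ideal of $A_x$ generated by $\p_Z$, together with $t_Z$ if $Z$ is a curve. In the latter case we may use $t_Z=v_x+a_{Z,x}u_x$ in place of $v_x$ as a variable in \eqref{eq:chart}. So in both cases $Q$ is a prime contained in $\n_x$, and $u_x\notin Q$. Since $L=A_x[u_x^{-1}]$ and $QL=\n_Z$, we have $Q=\n_Z\cap A_x$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $Z$ be an irreducible closed set of positive dimension, and let $E\subseteq A$ be finite. There are a Noetherian subring $L_0$ of $L$ containing $E$ and a nonempty open subset $U$ of $Z$ such that, for every $x\in U$,
\begin{itemize}
\item[(a)] $A_x$ contains $L_0$ and is a localization of a polynomial ring over $L_0$, and
\item[(b)] $\n_x\cap L_0=\n_Z\cap L_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $n$, a finite set $G$ of curves, and a finite set $F$ of points such that
\[
E\subseteq L_0=B_n[\,t_C\ (C\in G),\ u_y^{\pm1},v_y\ (y\in F)\,].
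\]
If $Z$ is a curve, include it in $G$. Obtain $U$ from $Z$ by deleting $F$ and all members of $V_n\cup G$ that do not contain $Z$. This is a nonempty open subset of $Z$, because $Z$ is irreducible and is not a point.

Let $x\in U$. Then $\{x\}^{V_n}=Z^{V_n}$, so $\p_x\cap B_n=\p_Z\cap B_n$. Also $x\notin F$, and $x$ lies on no curve of $G$ other than $Z$. If $Z$ is a curve, replace the variable $v_x$ in \eqref{eq:chart} by $t_Z$, so that $\n_x$ is generated by $\p_x$, $u_x$, and $t_Z$. In either case, the variables that generate $L_0$ over $B_n$ are now among the variables of \eqref{eq:chart}. Since $B$ is a polynomial ring over $B_n$, this proves (a). It also shows that both sides of (b) are generated by $\p_Z\cap B_n$, together with $t_Z$ if $Z$ is a curve.
\end{proof}

Unlike the ring in Section~\ref{sec:countable}, the ring $A$ need not be a polynomial ring. We use Lemma~\ref{lem:open} to prove that the relevant localization is still Noetherian.

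\begin{proposition}\label{prop:noetherian}
The ring $A$ and the primes $\m_x$ satisfy the hypotheses of Lemma~\ref{lem:max}, and the resulting ring $R$ is a Noetherian regular domain.
\end{proposition}

\begin{proof}
Let $f\in A$, and let $Z$ be an irreducible component of the closure of $z(f)$. Then $z(f)\cap Z$ is dense in $Z$, and we must show that $Z\subseteq z(f)$. This is clear if $Z$ is a point. Otherwise apply Lemma~\ref{lem:open} with $E=\{f\}$. The set $U$ meets $z(f)$, so $f\in\n_Z$ by part (b) of that lemma. Now Lemma~\ref{lem:specialize} gives $Z\subseteq z(f)$. Thus $z(f)$ is closed.

From \eqref{eq:chart} we see that $z(u_x)=\{x\}$ and $z(t_C)=C$. If $Z$ has dimension at least two and $y\notin Z$, then $Z\in W$ and $\{y\}^W\not\subseteq Z$. So there is $f\in\p_Z\setminus\p_y$, and it has $Z\subseteq z(f)$ and $y\notin z(f)$. The hypotheses of Lemma~\ref{lem:max} therefore hold.

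Now adjoin the indeterminate $T$ of Lemma~\ref{lem:max} to all the rings above, and extend all the primes, without changing notation. This amounts to replacing each $B_n$ by $B_n[T]$, so Lemmas~\ref{lem:specialize} and~\ref{lem:open} remain valid. The domain $R$ is a localization of $A$, and its localizations at maximal ideals are the regular local rings $O_x=A_{\m_x}$.

Let $I$ be an ideal of $R$. Call a closed set $Z\subseteq X$ \emph{good} if there is a finitely generated ideal $J\subseteq I$ with $JO_x=IO_x$ for all $x\in Z$. If $X$ is good, then $I$ is finitely generated. Suppose that $X$ is not good, and let $Z$ be a minimal closed set that is not good. Finite unions of good sets are good, and points are good because each $O_x$ is Noetherian. So $Z$ is irreducible of positive dimension.

The ring $O_Z=L_{\n_Z}$ is Noetherian by Lemma~\ref{lem:specialize}, so some finite set $E\subseteq I\cap A$ generates $IO_Z$. Take $L_0$ and $U$ from Lemma~\ref{lem:open}, put $J_0=EL_0$, and let $x\in U$. By part (a) of that lemma, $O_x$ is flat over $L_0$, and each prime of $L_0$ extends either to a prime of $O_x$ or to the unit ideal. By Theorem~\ref{thm:ass}, every associated prime of $O_x/J_0O_x$ has the form $\q O_x$, where $\q$ is a prime of $L_0$ with
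\[
\q\subseteq\n_x\cap L_0=\n_Z\cap L_0 .
\]
All these associated primes thus survive in the localization $O_Z$ of $O_x$. Hence $J_0O_Z\cap O_x=J_0O_x$, and so
\[
IO_x\subseteq IO_Z\cap O_x=J_0O_x=EO_x .
\]
The proper closed subset $Z\setminus U$ is good. Adding $ER$ to an ideal that witnesses this shows that $Z$ is good, a contradiction. Therefore $R$ is Noetherian.
\end{proof}

Combining Propositions~\ref{prop:necessary} and~\ref{prop:noetherian} gives the second theorem.

\begin{theorem}\label{thm:uncountable}
Let $X$ be a space with only countably many irreducible closed subsets of dimension at least two. Then $X$ is homeomorphic to the maximal ideal space of a Noetherian ring if and only if $X$ is $T_1$, $X$ is Noetherian, and every point of $X$ has finite height. When these conditions hold, the ring can be chosen to be a regular domain.
\end{theorem}

\begin{corollary}\label{cor:dimtwo}
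A space of dimension at most two is homeomorphic to the maximal ideal space of a Noetherian ring if and only if it is Noetherian and $T_1$.
\end{corollary}

\begin{proof}
In a Noetherian space of dimension at most two, every irreducible closed set of dimension two is an irreducible component. There are finitely many of these, so Theorem~\ref{thm:uncountable} applies.
\end{proof}

\begin{example}
Take any infinite projective plane, Desarguesian or not, and let its proper closed sets be the finite unions of points and lines. By Corollary~\ref{cor:dimtwo}, this space is the maximal ideal space of a Noetherian ring.
\end{example}

\section{A Countable Space That Is Not a Noetherian Maximal Ideal Space}\label{sec:obstruction}

In this section we show that Corollary~\ref{cor:dimtwo} fails in dimension three. The obstruction comes from completing at a point that lies on infinitely many curves. Write $\mathfrak{c}$ for the cardinality of the continuum.

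Given a complete Noetherian local ring $(D,M)$ and ideals $I_0,I_1,\dots$ of $D$, consider the family of all sets
\[
\{n\in\N\mid J\subseteq I_n\},\qquad J\text{ an ideal of }D .
\]
We call any family of subsets of $\N$ that arises in this way a \emph{formal family}. Although $D$ may be arbitrarily large, there are few formal families.

\begin{lemma}\label{lem:formal}
Every formal family satisfies the descending chain condition, and there are at most $\mathfrak{c}$ formal families.
\end{lemma}

\begin{proof}
Let $\cF$ be the family given by $(D,M)$ and $(I_n)$. For $E\subseteq\N$, put $I_E=\bigcap_{n\in E}I_n$, with $I_\emptyset=D$. Then $E\in\cF$ if and only if $E=\{n\mid I_E\subseteq I_n\}$. So $E\mapsto I_E$ is injective and order reversing on $\cF$, which proves the first assertion.

We claim that $I_E\subseteq I_n$ if and only if, for every $N$, there is a finite set $F\subseteq E$ with $I_F\subseteq I_n+M^N$. The forward implication follows from Theorem~\ref{thm:chevalley}, applied to the ideals $I_{E\cap\{0,\dots,i\}}$. The converse holds because $I_E\subseteq I_F$ and $I_n=\bigcap_N(I_n+M^N)$. Thus $\cF$ is determined by
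\[
\{(F,n,N)\mid F\subseteq\N\text{ is finite and }I_F\subseteq I_n+M^N\}.
\]
This is a subset of a fixed countable set, so there are at most $\mathfrak{c}$ possibilities for it.
\end{proof}

We now diagonalize against all formal families.

\begin{theorem}\label{thm:obstruction}
There is a countable irreducible Noetherian $T_1$ space of dimension three that is not homeomorphic to the maximal ideal space of any Noetherian ring.
\end{theorem}

\begin{proof}
List the formal families as $(\cF_\xi)_{\xi<\mathfrak{c}}$, allowing repetitions. Choose infinite subsets $(H_\xi)_{\xi<\mathfrak{c}}$ of $\N$ with pairwise finite intersections. For instance, one may identify $\N$ with the infinite binary tree and take its branches. The cofinite subsets of $H_\xi$ do not satisfy the descending chain condition. So, by Lemma~\ref{lem:formal}, there is a cofinite subset $E_\xi$ of $H_\xi$ with $E_\xi\notin\cF_\xi$.

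Let $X=\{*\}\cup(\N\times\N)$, and put
\[
C_n=\{*\}\cup(\{n\}\times\N),\qquad S_\xi=\bigcup_{n\in E_\xi}C_n .
\]
Call the points, the $C_n$, and the $S_\xi$ \emph{basic} sets. Declare the closed sets to be $X$ and the finite unions of basic sets. Since the $E_\xi$ are infinite and have pairwise finite intersections, two basic sets meet in a finite union of basic sets. For the same reason, a basic set contained in a finite union of basic sets lies in one of them. In particular, $X$ is not such a union.

Each proper closed set is therefore uniquely an irredundant union of basic sets. Record the numbers of sets $S_\xi$, of sets $C_n$, and of points in this union, in that order. Passing to a strictly smaller closed set decreases this triple lexicographically. So the closed sets satisfy the descending chain condition and define a Noetherian $T_1$ topology. The irreducible closed sets are $X$ and the basic sets, and $\dim X=3$.

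Suppose that $X=\Max R$ with $R$ Noetherian. Let $\m$ be the maximal ideal $*$, and let $D$ be the completion of $R_\m$. The ideals $P_n=I(C_n)$ are primes contained in $\m$, so $P_nD$ contracts to $P_n$ in $R$. Hence, for every $\xi$ and $n$,
\[
I(S_\xi)D\subseteq P_nD\iff I(S_\xi)\subseteq P_n\iff C_n\subseteq S_\xi\iff n\in E_\xi .
\]
Thus every $E_\xi$ belongs to the formal family given by $D$ and the ideals $P_nD$. This family is $\cF_\xi$ for some $\xi$, contrary to the choice of $E_\xi$.
\end{proof}

The proof uses only the inclusions among the primes $I(S_\xi)$, $P_n$, and $\m$. So the poset of irreducible closed subsets of $X$, under reverse inclusion, does not even embed in the prime spectrum of a Noetherian ring.

\begin{example}
In the space above, keep only countably many of the sets $S_\xi$ as basic sets. The resulting coarser topology is second countable and admissible. By Theorem~\ref{thm:countable}, it is the maximal ideal space of a countable excellent regular UFD. The obstruction in Theorem~\ref{thm:obstruction} is therefore invisible in every countable subfamily of the $S_\xi$.
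\end{example}

\end{document}
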